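\documentclass[a4paper,12pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\Conf}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\Lam}{\mathfrak L}
\newcommand{\loc}{\mathrm{loc}}

\title{\LARGE\textbf{Non-Hyperbolic Cantor Sets in Unfoldings:\\
The Inclination Lemma and Little More}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martens and Palmisano found, in two-parameter unfoldings of a homoclinic
tangency, a lamination of maps carrying a non-hyperbolic Cantor set with a
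dense Collet--Eckmann orbit. The set persists along each leaf, and somewhere
on each leaf it is the limit of infinitely many sinks.

We give a short proof of these results. It repeats a single operation, provided
by the inclination lemma, and needs neither renormalization nor estimates on the
speed of critical values. The hypotheses are weaker than the original ones, the
leaves are $C^\infty$, and the maps with infinitely many sinks are residual in
every leaf.
\end{abstract}

\section{Introduction}

How much of an invariant set survives when the system is perturbed? A hyperbolic
set survives every small perturbation. For a non-hyperbolic set one can only hope
for persistence along a submanifold of parameters.

Suppose that some maps $f$ of a family come with a distinguished invariant set
$A(f)$. Two such sets are \emph{conjugate} if a homeomorphism
$H:A(f)\to A(\tilde f)$ satisfies $H\circ f=\tilde f\circ H$. Following Martens
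and Palmisano \cite{MP}, we call $A(f)$ \emph{codimension-$k$ stable} if the maps
whose sets are conjugate to $A(f)$ form a submanifold of codimension $k$, the
\emph{manifold of stability}.

Homoclinic tangencies are the basic source of non-hyperbolic behaviour on
surfaces. In the dissipative case their unfoldings contain sinks \cite{GS} and
maps with infinitely many sinks \cite{N1,N2}, see also \cite{PT}. Building on
their work with Benedicks \cite{BMP}, Martens and Palmisano showed that these
unfoldings also contain chaotic non-hyperbolic sets which are codimension-$1$
stable. Their result consists of the three theorems below, which we prove by a
different method. Unfoldings are defined in Subsection~\ref{sub:unf}. A parameter
is identified with the corresponding map.

\paragraph{Theorem A.}
Let $F_{t,a}$, $(t,a)\in[-t_0,t_0]\times[-a_0,a_0]$, be an unfolding on a
surface $\M$, with tangency locus $a=0$. There are a codimension-$1$ lamination
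$\Lam$ in the parameter rectangle and sets $A(f)$, $f\in\Lam$, with the following
properties.

\smallskip
\emph{(Structure and stability)}
\begin{itemize}
\item $A(f)$ is an invariant Cantor set, and it is not hyperbolic.
\item The leaves are graphs of $C^\infty$ functions over the whole of
$[-t_0,t_0]$. Each vertical line meets $\Lam$ in a Cantor set.
\item $A(f)$ and $A(\tilde f)$ are conjugate if and only if $f$ and $\tilde f$
lie on the same leaf. Hence $A(f)$ is codimension-$1$ stable, and its manifold of
stability is the leaf through $f$.
\item $A(f)$ can be continued along a path of parameters starting at $f$ if and
only if the path stays in that leaf.
\end{itemize}

\emph{(Instability)}
\begin{itemize}
\item Each $f\in\Lam$ is a limit of maps with infinitely many sinks.
\end{itemize}

\emph{(Dynamical properties)}
\begin{itemize}
\item Some orbit is dense in $A(f)$.
\item The saddle and one of its transversal homoclinic points belong to $A(f)$.
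\item The Dirac mass at the saddle is the only invariant probability measure on
$A(f)$.
\end{itemize}

Theorem A collects Propositions~\ref{prop:lam} and~\ref{prop:A} and
Theorems~\ref{theo:conj}, \ref{theo:cont} and~\ref{theo:NH}. In \cite{MP},
stability is verified by showing that the renormalization type of $f$ persists
along the leaf and on no open set. The statement about paths expresses this
without reference to the construction. It covers all parameters, not only those
in $\Lam$.

A point $c$ is a \emph{Collet--Eckmann point} of $f$ if there are a vector
$v\ne0$ at $c$ and constants $C>0$, $\rho>1$ such that
$|Df^s(c)v|\ge C\rho^s|v|$ for all $s\ge0$.

\paragraph{Theorem B.}
Each $f\in\Lam$ has a Collet--Eckmann point $c_f\in A(f)$ such that
\begin{itemize}
\item $\omega(c_f)=A(f)$,
\item $f\mapsto c_f$ is continuous on $\Lam$,
\item for $f,\tilde f$ on the same leaf, some conjugacy $A(f)\to A(\tilde f)$
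sends $c_f$ to $c_{\tilde f}$.
\end{itemize}

\paragraph{Theorem C.}
On each leaf $\ell$ one can choose a map $f_\ell$ having sinks $p_g$, $g\ge1$,
with periods tending to infinity and
$$
\bigcap_n\overline{\bigcup_{g\ge n}\mathrm{Orb}(p_g)}=A(f_\ell).
$$
The choice can be made so that the maps $f_\ell$ are dense in $\Lam$.

\bigskip
Theorems B and C are proved in Section~\ref{sec:last}.

\bigskip
The overall plan comes from \cite{BMP,MP}: a leaf is a limit of curves of
secondary tangencies, and sinks are collected where these curves cross curves of
sinks. In those papers the secondary tangency passes three times through the
original fold, with carefully balanced return times. Most of the work goes into
the shape and the parameter speed of the resulting curve. In \cite{MP} the Cantor
set is then analysed through dynamical partitions and inverse limits of graphs.
Three observations make this analysis unnecessary.

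First, the new tangency can be a small perturbation of the old one. We replace
one of the two tangent arcs by a nearby arc of the same invariant manifold, given
by the inclination lemma. This is the classical way to produce secondary
tangencies \cite{PT}. Non-degeneracy, positive speed and the full length of the
new curve are then automatic. Recurrence is obtained in separate steps, from
\emph{transversal} homoclinic orbits which follow the old tangency.

Second, we treat a homoclinic point moving along a curve of parameters as a
single point of a space of paths. One compact set in this space describes the
dynamics along a whole leaf, and the required properties become countably many
open conditions. We impose them one at a time, in the tradition of \cite{AK}, along
a Cantor scheme of the kind used in \cite{My}.

Third, sinks do not have to be located. Every curve of tangencies is a limit of
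curves of sinks, so it suffices to make two curves of tangencies cross. It is
well known that varying the modulus $\log|\lambda|/\log|\mu|$ of the saddle
\cite{P} creates further bifurcations along a curve of tangencies, see
\cite{GST,GStT}, and \cite{D} for complex H\'enon maps. Step~3 of
Proposition~\ref{prop:cross} is a version of that mechanism. The hypotheses of
\cite{MP} allow the modulus to be constant, and Steps~1 and~2 deal with this
possibility.

Our sets $A(f)$ have different combinatorics from those of \cite{MP}. We use no
result of \cite{BMP,MP}, nor Newhouse's theorem. The only facts quoted from
hyperbolic theory are the stable manifold theorem with parameters and the
openness of hyperbolicity.

\section{Preliminaries}

\subsection{Unfoldings}\label{sub:unf}

Let $I=[-t_0,t_0]$ and write $\nu=(t,a)$ for a parameter. We often write $F$ for
$F_\nu$. Smooth means $C^\infty$. Fix a complete Riemannian metric on $\M$.

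\begin{defin}\label{def:unf}
A smooth family $F_\nu$, $\nu\in I\times[-a_0,a_0]$, of diffeomorphisms of $\M$
is an \emph{unfolding} if the following holds.
\begin{itemize}
\item[(U1)] There are a saddle fixed point $p(\nu)$ and a chart $(x,y)$ around it,
jointly $C^2$ in the point and the parameter, in which
$F_\nu(x,y)=(\lambda(\nu)x,\mu(\nu)y)$ on the closure of $Q=(-2,2)^2$. Here
$0<|\lambda|<1<|\mu|$. The horizontal and vertical axes of $Q$ are denoted by
$W^s_\loc$ and $W^u_\loc$.
\item[(U2)] $|\lambda\mu|<1$, and $\partial_t\mu(t,0)\neq0$ on $I$.
\item[(U3)] The maps $F_{t,0}$ have a family $q_1(t)$ of quadratic homoclinic
tangencies, which unfold with non-zero speed in $a$.
\item[(U4)] The maps $F_\nu$ have a family $q_2(\nu)$ of transversal homoclinic
points.
\end{itemize}
A \emph{family} of homoclinic points over a compact set of parameters is always
continuous, and is sent into $W^s_\loc$ by $F^N$ and into $W^u_\loc$ by $F^{-N}$
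for some fixed $N$.
\end{defin}

\begin{rem}
The unfoldings of \cite{MP} satisfy these conditions. As in the proofs there, the
maps are taken to be invertible. That paper assumes in addition a $C^4$
linearization, the inequality $|\lambda||\mu|^3<1$, and conditions on the relative
position of $q_1$ and $q_2$. We do not need these.
\end{rem}

A transversal intersection of two arcs has a locally unique continuation. This
gives the following \emph{uniqueness principle}: if two families of homoclinic
points over an interval agree at one parameter, and one of them is transversal
throughout, then they agree everywhere.

\subsection{Folds}

Choose a chart $(\xi,\zeta)$ around $q_1(t)$, smooth in the point and the
parameter, with $p$ outside the box $B=[-1,1]^2$. A \emph{stable arc} is a smooth
function $w(\xi,\nu)\in(-1,1)$, $|\xi|\le1$, whose graph lies in
$F^{-N}(W^s_\loc)$ for some $N$. \emph{Unstable arcs} $u$ are defined
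symmetrically. Arcs are identified with their graphs.

Take the box small and adapted to $W^s(p)$, then reduce $a_0$, and reverse the
signs of $\zeta$ and $a$ if necessary. By (U3), the branches through $q_1$ are
then arcs $u,w$ which satisfy, with $\Delta=u-w$,
\begin{equation}\label{eq:fold}
\kappa<\Delta_{\xi\xi}<\kappa^{-1},\qquad \kappa<\Delta_a<\kappa^{-1},\qquad
\Delta(\pm1,\nu)>0,\qquad |w_\xi|<1 .
\end{equation}
The box and the constant $\kappa>0$ are now fixed for good.

\begin{defin}
Let $b:I\to(-a_0,a_0)$ be smooth, with $\frac{d}{dt}\mu(t,b(t))\ne0$ on $I$. A
\emph{fold} with \emph{curve} $b$ is a pair $(u,w)$ of an unstable and a stable
arc, defined on a region
$$R=\{(t,a)\mid t\in I,\ -a_0\le a\le b(t)+\delta\},\qquad\delta>0,$$
such that \eqref{eq:fold} holds and $\min_\xi\Delta(\xi,t,b(t))=0$ for all $t$.
The point where $u$ and $w$ touch at the parameter $(t,b(t))$ is denoted by $c(t)$.
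\end{defin}

By the implicit function theorem, any pair of arcs $C^\infty$-close to a fold is a
fold. Its curve is $C^\infty$-close to $b$ and its tangency point is close to $c$.

For $a<b(t)$ the number $-\min_\xi\Delta$ lies between $\kappa(b(t)-a)$ and
$\kappa^{-1}(b(t)-a)$. Hence the arcs meet transversally in exactly two points
$h^\pm(\nu)$, and
\begin{equation}\label{eq:sqrt}
\mathrm{dist}\big(h^+(\nu),h^-(\nu)\big)\asymp\sqrt{b(t)-a},
\end{equation}
with the same constants for all folds.

\subsection{The inclination lemma}

For a stable arc $w$ and a family $h$ of transversal homoclinic points, take $N$
large and put
$$
\alpha_w=\mu^{-N}\,\partial_\zeta(y\circ F^N)\big|_w,\qquad
y_h=\mu^N\,y(F^{-N}h),\qquad
D_h=\mu^{-2N}\,\partial_y(y\circ F^{2N})(F^{-N}h).
$$
Since $F$ is linear on $Q$, these continuous functions do not depend on $N$. They
vanish nowhere; for $D_h$ this is the transversality of $h$. Below, $\sim$ means
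that the ratio tends uniformly to $1$.

\begin{lem}\label{lem:incl}
Let $(u,w)$ be a fold and let $h$ be a family of transversal homoclinic points over
$R$. For large $m,n$ there are unstable arcs $u_m$ and stable arcs $w_n$ over $R$,
converging to $u$ and $w$ in $C^\infty$, with the following properties.
\begin{itemize}
\item[(i)] $F^n(w_n)$ shrinks uniformly to $h$. For a fixed $N$, we have
$F^k(w_n)\subset Q$ when $N\le k\le n-N$ and when $k\ge n+N$. The same holds for
$u_m$ under $F^{-1}$.
\item[(ii)] $w_n-w\sim\mu^{-n}y_h/\alpha_w$ and $u_m-u\sim\lambda^m\beta$, where
$\beta$ is continuous, nowhere zero, and depends only on $u$ and $h$.
\item[(iii)] $\alpha_{w_n}\to D_h\,\alpha_w$ uniformly.
\end{itemize}
\end{lem}

\begin{proof}
Take $N$ large enough for $u$, $w$ and $h$. Near $F^{-N}h$ the curve
$F^{-2N}(W^s_\loc)$ is a graph $y=W(x,\nu)$ with $W(0,\nu)=\mu^{-N}y_h$. Its
$k$-th preimage in $Q$ is the graph of
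$$W_k(x,\nu)=\mu^{-k}\,W(\lambda^kx,\nu).$$
These graphs tend to $W^s_\loc$ in $C^2$, jointly in $x$ and $\nu$. In a smooth
chart the convergence is $C^\infty$; the standard argument is recalled in the
Appendix. Let $w_n$ be the arc of $F^{-N}(\mathrm{graph}\,W_{n-2N})$ close to $w$.
Then (i) holds.

The function $y\circ F^N$ vanishes on $w$ and is $\sim\mu^{N-n}y_h$ on $w_n$. The
mean value theorem in $\zeta$ gives (ii). For points of $w_n$, the vector
$\mu^{N-n}DF^{n-N}\partial_\zeta$ tends to the vector $\alpha_w\partial_y$ at
$F^{-N}h$. Applying $\mu^{-2N}d(y\circ F^{2N})$ gives (iii). The arcs $u_m$ are
obtained in the same way from $F^{-1}$.
\end{proof}

We also put $u_\infty=u$ and $w_\infty=w$.

\section{Curves of secondary tangencies}

\subsection{Configurations}

Fix $\rho$ with $1<\rho<\min|\mu|$. On a stable arc $w$, the $y$-component of
$DF^s\partial_\zeta$ equals $\mu^s\alpha_w$ for large $s$. We can therefore fix
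$C>0$ such that the initial fold satisfies
\begin{equation}\label{eq:CE}
\big|DF^s_{t,b(t)}(c(t))\,\partial_\zeta\big|>C\rho^s
\qquad\text{for all } s\ge0,\ t\in I .
\end{equation}

\begin{defin}
A \emph{configuration} $\Conf$ consists of a fold satisfying \eqref{eq:CE} and a
finite set $\HH\ni q_2$ of families of transversal homoclinic points over its
region $R$. A configuration $\Conf'$ \emph{refines} $\Conf$ if $R'\subset R$ and
$\HH'$ contains the restrictions of the members of $\HH$.
\end{defin}

The initial fold with $\HH=\{q_2\}$ is a configuration.

To take limits, let $\mathcal X=C^0(I,\M)$, with the uniform distance $d$. A
function $b:I\to[-a_0,a_0]$ acts on $\mathcal X$ by the homeomorphism
$$(\Phi_bz)(t)=F_{t,b(t)}(z(t)).$$
We drop the index $b$ when it is clear. A family of points $h(\nu)$ gives the
element $h_b:t\mapsto h(t,b(t))$ of $\mathcal X$. For $K\subset\mathcal X$ let
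$K(t)=\{z(t)\mid z\in K\}$.

A \emph{state} is a triple $(b,c,K)$, where $b\in C^\infty(I,[-a_0,a_0])$ and
$K=\Phi_b(K)$ is a compact subset of $\mathcal X$ containing $c$, $p_b$ and
$(q_2)_b$. We use the $C^\infty$ topology for $b$, the distance $d$ for $c$ and the
Hausdorff distance for $K$. The states form a closed subset of a product of
complete metric spaces, hence a complete metric space.

The state of a configuration consists of its curve $b$, its tangency $c$, and the
set $K$ made of $p_b$ and the full orbits of $c$ and of the $h_b$, $h\in\HH$. These
finitely many orbits converge exponentially to $p_b$ in both time directions, so
$K$ is compact. Configurations are called close when their states are close.

\subsection{The induction step}

The next proposition describes the only operation used in the paper.

\begin{prop}\label{prop:step}
Let $\Conf$ be a configuration, let $h\in\HH$, and let $u_m,w_n$ be the arcs of
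Lemma~\ref{lem:incl}. Take $m\in\N\cup\{\infty\}$ and a finite non-empty set
$E\subset\N\cup\{\infty\}$, with $m$ and $\min E$ large. Then the pairs
$(u_m,w_n)$, $n\in E$, are folds with pairwise disjoint curves.

Keep the fold with the lowest curve, and add to $\HH$ the two intersection points
of each of the other folds. The result is a refinement $\Conf(h,m,E)$ of $\Conf$.
As $m,\min E\to\infty$, its state tends to that of $\Conf$, and the added points,
taken along the new curve, tend to $c$.
\end{prop}

\begin{proof}
The pairs are $C^\infty$-close to $(u,w)$, so they are folds and their curves tend
to $b$. By Lemma~\ref{lem:incl}(ii), $|w_{n'}-w|<|w_n-w|$ everywhere for large
$n<n'\le\infty$. The arcs $w_n$ are thus disjoint, hence ordered. Since
$\Delta_a>0$, a higher stable arc gives a strictly higher curve. Let $b'$ be the
lowest curve. The added points are defined and transversal on
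$R'=\{a\le b'(t)+\delta'\}$ for small $\delta'>0$.

\emph{Convergence.} Let $z\in\mathcal X$ be the new tangency or one of the added
points, taken along $b'$, and say that it lies on $u_m\cap w_n$. Along $b$ the arcs
$u$ and $w$ meet only at $c$, so $z\to c$. By Lemma~\ref{lem:incl}(i),
\begin{equation}\label{eq:visit}
\Phi_{b'}^nz\to h_b\ \text{ for finite } n,\qquad
\Phi_{b'}^{-m}z\to h_b\ \text{ for finite } m,
\end{equation}
and the orbit of $z$ is in $Q$ at all times farther than $N$ from $-m$, $0$ and
$n$. A point which stays in $Q$ for $L$ steps in both time directions is at
distance $O(|\lambda|^L+|\mu|^{-L})$ from $p$. So, given $\varepsilon>0$, the orbit
of $z$ is $\varepsilon$-close to $p_b$ outside at most three time windows of fixed
length. Inside these windows it converges to the orbit of $c$ or of $h_b$. The
same argument, with one window, applies to the old members of $\HH$. Hence the new
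set $K'$ eventually lies in any neighborhood of $K$. Conversely, every point of the
compact set $K$ is a limit of points of $K'$. Thus $K'\to K$.

\emph{Condition \eqref{eq:CE}.} On $w_n$, the $y$-component of
$DF^s\partial_\zeta$ is $\mu^s(\alpha_w+o(1))$ for $N\le s\le n-N$, and
$\mu^s\alpha_{w_n}$ for $s\ge n+N$. Every other time $s\ge0$ is within $N$ steps of
one of these. By Lemma~\ref{lem:incl}(iii) there is $C_1>0$, independent of $n$,
such that $|DF^s\partial_\zeta|\ge C_1|\mu|^s$ on $w_n$ for all $s\ge0$. Since
$\rho<\min|\mu|$, this gives \eqref{eq:CE} for $s\ge s_0$, with $s_0$ independent
of $m$ and $n$. The finitely many strict inequalities with $s<s_0$ are inherited
from $\Conf$ by continuity.
\end{proof}

\subsection{Attainable properties}

\begin{defin}
A property of states is \emph{attainable} if it defines an open set, and every
configuration has arbitrarily close refinements with this property.
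\end{defin}

\begin{lem}\label{lem:open}
For every $j\ge1$, each of the following properties of $(b,c,K)$ is attainable.
\begin{itemize}
\item[(O1)] $K$ is covered by pairwise disjoint open sets of diameter less than
$1/j$.
\item[(O2)] If $z,z'\in K$ and $z(t)=z'(t)$ for some $t$, then $d(z,z')<1/j$.
\item[(O3)] For some $L\ge1$, all $z\in K$ satisfy
$\frac1L\sum_{k=0}^{L-1}d(\Phi^kz,p_b)<1/j$.
\item[(O4)] For every $z\in K$ there is $k>j$ with $d(\Phi^kc,z)<1/j$.
\end{itemize}
\end{lem}

\begin{proof}
All four properties are open, by compactness of $K$ and $I$.

The first three hold for every configuration. Property (O1) holds because $K$ is
compact and countable. Property (O3) holds because $\sum_{k\ge0}d(\Phi^kz,p_b)$ is
bounded on $K$. For (O2), suppose that $z(t)=z'(t)$. If this point is the saddle,
then $z=z'=p_b$. If it is a tangency, then $z$ and $z'$ are the same iterate of $c$,
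because $c(t)$ is not periodic. Otherwise $z=z'$ by the uniqueness principle.

For (O4), cover $K$ by finitely many open balls $V_i$ of radius $1/(2j)$, each of
which meets $K$. They also cover $K'$ for all nearby states, so it suffices to make
the orbit of the tangency enter each $V_i$ after time $j$. Each $V_i$ meets the orbit
of $c$ or of a member of $\HH$. Pass to $\Conf(q_2,\infty,\{n,\infty\})$ with $n$
large. This adds a transversal point as close to $c$ as we like, so now each $V_i$
meets the orbit of some $h_i\in\HH$. By \eqref{eq:visit}, passing to
$\Conf(h_i,\infty,\{n\})$ with $n$ large makes the orbit of the tangency enter $V_i$
after time $j$. Do this for each $i$ in turn. All these visits are open conditions,
so they survive the later refinements if those are close enough.
\end{proof}

\section{Newhouse phenomenon}

In this section we show that the presence of a sink on the curve of a
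configuration, over any prescribed interval, is attainable.

\subsection{Curves of sinks}

The following lemma goes back to \cite{GS}.

\begin{lem}\label{lem:sink}
For any fold there are continuous functions $a_k$ on $I$, converging uniformly to
$b$, such that $F_{t,a_k(t)}$ has a sink of period at least $k$. Uniformly in $t$,
this sink tends to $c(t)$ and its orbit tends to the closure of the orbit of $c(t)$.
\end{lem}

\begin{proof}
For $N$ large, write $F^{2N}=(X,Y)$ in the linear chart, near the point
$F^{-N}c(t)\in W^u_\loc$. At that point, for $a=b(t)$, we have $x=Y=Y_y=0$, and
$Y_{yy}Y_a\ne0$ by \eqref{eq:fold}. Consider the equations
$$x=\lambda^kX,\qquad Y=\mu^{-k}y,\qquad Y_y=0$$
in the unknowns $(x,y,a)$. As $k\to\infty$ they converge in $C^1$ to $x=Y=Y_y=0$,
whose Jacobian determinant at the solution above is $-Y_aY_{yy}\neq0$. So for large
$k$ they have a solution, continuous in $t$, which converges uniformly to that one.
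Let $a_k(t)$ be its last coordinate.

The first two equations say that $(x,y)$ is fixed by
$F^{2N+k}=(\lambda^kX,\mu^kY)$. The derivative of this map has trace $\lambda^kX_x$
and determinant $-(\lambda\mu)^kX_yY_x$. Both tend to zero, so $F^N(x,y)$ is a sink.
Its orbit follows that of $c(t)$ for $2N$ steps, and spends the other $k$ steps in
$Q$ at distinct heights. The remaining claims follow.
\end{proof}

\subsection{Crossing curves of tangencies}

\begin{prop}\label{prop:cross}
Let $t_1<t_2$ be points of $I$. Every configuration has two arbitrarily close
refinements whose curves $b',b''$ are such that $b'-b''$ has strictly opposite signs
at $t_1$ and $t_2$.
\end{prop}

\begin{proof}
For a non-vanishing quantity $\phi$, evaluated along the curve of the configuration
at hand, put
$$
[\phi]=\frac{\log|\phi|}{\log|\mu|}\bigg|_{t_2}-
\frac{\log|\phi|}{\log|\mu|}\bigg|_{t_1}.
$$
Then $[\phi\psi]=[\phi]+[\psi]$ and $[\mu]=0$. By the definition of a fold, $|\mu|$
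takes different values at $t_1$ and $t_2$. Since $\log(1+\mu^{-2})/\log|\mu|$ is
strictly decreasing in $|\mu|$,
\begin{equation}\label{eq:nonzero}
[1+\mu^2]=[1+\mu^{-2}]\ne0 .
\end{equation}
We shall also use an obvious inequality. If $\phi(\xi)$ has minimum $0$ at $\xi_0$,
and $\phi+\psi$ has its minimum at $\xi_1$, then
\begin{equation}\label{eq:min}
\psi(\xi_1)\le\min(\phi+\psi)\le\psi(\xi_0).
\end{equation}
In our applications both $\xi_0$ and $\xi_1$ tend to the abscissa of $c$.

\medskip
\noindent\textbf{Step 1:} \emph{After a close refinement, some $h\in\HH$ has
$[D_h]\ne0$.}

Consider $\Conf(q_2,\infty,\{n,n+2,n+4\})$ for even $n\to\infty$, and call its three
stable arcs $w^0<w^1<w^2$. By Lemma~\ref{lem:incl}(ii), the differences $w^i-w$ are
asymptotically proportional to $1,\mu^{-2},\mu^{-4}$, in this or the reverse order.
Hence $(w^2-w^0)/(w^1-w^0)$ tends to $1+\mu^{-2}$ or to $1+\mu^2$. Along the new
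curve, $\min(u-w^0)=0$. By \eqref{eq:min}, the depths $d_i=-\min(u-w^i)$ satisfy
$$d_2/d_1\to1+\mu^{\pm2}.$$

For $i=1,2$ let $h^i$ be the right-hand point of $u\cap w^i$. Take $N$ large. Along
$u$, the vector $\mu^{-N}DF^N\partial_y$ equals
$\gamma\,(\partial_\xi+u_\xi\partial_\zeta)$, where $\gamma$ is continuous, nowhere
zero and independent of $N$. Along $w^i$, the form $\mu^{-N}d(y\circ F^N)$ equals
$\alpha_{w^i}(d\zeta-w^i_\xi\,d\xi)$. Pairing the two at $h^i$ gives
$$
D_{h^i}=\gamma\,\alpha_{w^i}\,(u-w^i)_\xi
\sim\gamma\,D_{q_2}\,\alpha_w\sqrt{2\Delta_{\xi\xi}\,d_i},
$$
where on the right $\gamma$, $\alpha_w$ and $\Delta_{\xi\xi}$ are evaluated at $c$.
Here we used Lemma~\ref{lem:incl}(iii) and Taylor's formula at the minimum of
$u-w^i$. Therefore $[D_{h^2}]-[D_{h^1}]\to\frac12[1+\mu^{\pm2}]$, which is not zero
by \eqref{eq:nonzero}. For large $n$, one of $h^1,h^2$ is the required point.

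\medskip
\noindent\textbf{Step 2:} \emph{Let $\chi$ be the value at $c$ of
$\alpha_w\beta/y_{q_2}$, where $\beta$ is given by Lemma~\ref{lem:incl} for $u$ and
$q_2$. After a further close refinement, $|[\chi]|>3$.}

Pass to $\Conf(h,\infty,\{n\})$, with $h$ from Step~1. This does not change the
functions $u$, $\beta$, $y_{q_2}$ and $D_h$, and it moves $b$ and $c$ as little as we
like. By Lemma~\ref{lem:incl}(iii) it adds $[D_h]$ to $[\chi]$, up to an arbitrarily
small error. Choose $k$ with $|[\chi]+k[D_h]|>3$ and perform this operation $k$
times.

\medskip
\noindent\textbf{Step 3:} \emph{The crossing.}

Let $u_m,w_n$ be the arcs associated with $q_2$. Let $P(t)$ and $S(t)$ be the values
of $u_m-u$ and $w_n-w$ at the abscissa of $c(t)$, for $a=b(t)$. By
Lemma~\ref{lem:incl}(ii),
$$
|P/S|\sim|\chi\lambda^m\mu^n|=|\mu|^{\,n-e_m(t)},\qquad
e_m=-\frac{\log|\chi\lambda^m|}{\log|\mu|}\to+\infty .
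$$
Whether or not $[\lambda]$ vanishes, for all large $m$ we have
$$|e_m(t_2)-e_m(t_1)|=\big|[\chi]+m[\lambda]\big|>3 .$$
Choose an integer $n=n(m)$ between $e_m(t_1)$ and $e_m(t_2)$, at distance at least
$1$ from both. Then $|P/S|$ is larger than $1$ at one of $t_1,t_2$, smaller than $1$
at the other, and bounded away from $1$ at both as $m\to\infty$. So $(S-P)(S+P)$ has
opposite signs at $t_1$ and $t_2$, and hence so does one of its two factors. At
these two points both factors are comparable in modulus to $|S|+|P|$.

Let $b_{m,n}$ be the curve of $\Conf(q_2,m,\{n\})$, and define $b_{\infty,n}$ and
$b_{m,\infty}$ likewise. By \eqref{eq:min}, at $a=b(t)$ the minima of $u_m-w_n$,
$u-w_n$ and $u_m-w$ are $P-S$, $-S$ and $P$, up to $o(|S|+|P|)$. Between $b$ and
the corresponding curve, the $a$-derivative of each minimum tends to
$\Delta_a(c)>0$. By the mean value theorem,
\begin{align*}
\Delta_a(c)\,(b_{m,n}-b)&=S-P+o(|S|+|P|),\\
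\Delta_a(c)\,(b_{\infty,n}-b_{m,\infty})&=S+P+o(|S|+|P|).
\end{align*}
For large $m$, one of these two pairs of curves is as required.
\end{proof}

\subsection{Sinks on curves of tangencies}

Given a state $(b,c,K)$ and $j\ge1$, let $T_j\subset I$ be the set of $t$ for which
$F_{t,b(t)}$ has a sink of period greater than $j$, at distance less than $1/j$ from
$c(t)$, whose orbit lies in the open $1/j$-neighborhood of $K(t)$. Sinks are
understood to be hyperbolic, so they persist and $T_j$ is open.

\begin{lem}\label{lem:O5}
For every $j\ge1$ and all $t_1<t_2$ in $I$, the following property is attainable.
\begin{itemize}
\item[(O5)] $T_j$ meets $[t_1,t_2]$.
\end{itemize}
\end{lem}

\begin{proof}
The property is open because sinks persist. Take the two refinements of
Proposition~\ref{prop:cross}, with states $(b',c',K')$ and $(b'',c'',K'')$ so close
that $c',c''$ and $K',K''$ are within $1/(2j)$ of each other. Apply
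Lemma~\ref{lem:sink} to the first one. For large $k$, the function $a_k-b''$ has
opposite signs at $t_1$ and $t_2$, so it vanishes at some $t$ in between. The sink of
$F_{t,a_k(t)}=F_{t,b''(t)}$ shows that $t\in T_j$ for the second refinement.
\end{proof}

\section{The lamination and the invariant Cantor set}

\subsection{The lamination}

List the properties (O1)--(O5), for all $j$ and all rational $t_1<t_2$ in $I$, as a
sequence of open sets of states $\mathcal O_1,\mathcal O_2,\dots$ Fix $\eta>0$ such
that $\mathrm{dist}(p,B)>2\eta$ for all parameters.

\begin{lem}\label{lem:tree}
To each finite binary word $\sigma$ one can assign a configuration $\Conf_\sigma$ and
an open neighborhood $\U_\sigma$ of its state, such that the following holds for the
words of each length $g\ge1$.
\begin{itemize}
\item[(T1)] If $\sigma'$ is $\sigma$ without its last letter, then $\Conf_\sigma$
refines $\Conf_{\sigma'}$, $\overline{\U_\sigma}\subset\U_{\sigma'}\cap\mathcal O_g$
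and $\mathrm{diam}\,\U_\sigma<1/g$.
\item[(T2)] If $\sigma\ne\tau$, the curves of states in $\U_\sigma$ are disjoint from
the curves of states in $\U_\tau$.
\item[(T3)] There is a fold, with curve $b^+_\sigma$, whose intersection points
$h^\pm_\sigma$ are among the transversal points of $\Conf_\sigma$. All states in
$\U_\sigma$ satisfy $0<b^+_\sigma-b<1/g$.
\item[(T4)] If $\sigma\neq\tau$, there is $k$ such that $d(\Phi^kc,p_b)>\eta$ for all
states in $\U_\sigma$, while all states in $\U_\tau$ satisfy
$$\min\{d(z,p_b),\,d(\Phi^kz,p_b)\}<1/g\qquad\text{for every } z\in K .$$
\end{itemize}
\end{lem}

\begin{proof}
For the empty word take the initial configuration and the neighborhood
$\{|b|<a_0/2\}$. Suppose that generation $g-1$ has been built. Give each of its
configurations $\Conf$ the two children $\Conf$ and $\Conf(q_2,\infty,\{n\})$, with
$n$ large. Their curves are disjoint, so (T2) holds for small neighborhoods inside
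that of the parent.

We now repeatedly replace a configuration by a refinement inside its current
neighborhood, and shrink that neighborhood. This never destroys a property already
obtained. One such replacement gives (T1), because $\mathcal O_g$ is attainable.
Passing to $\Conf(q_2,\infty,\{n,\infty\})$ gives (T3).

For (T4), treat the ordered pairs $(\sigma,\tau)$ one after another. Only finitely
many points in the set $K$ of $\Conf_\tau$ are at distance at least $1/g$ from $p_b$,
and their orbits tend to $p_b$. So $\Conf_\tau$ satisfies the second condition for all
$k$ larger than some $j>1/\eta$. Refine $\Conf_\sigma$ so that (O4) holds for this
$j$. Then $d(\Phi^kc,c)<\eta$ for some $k>j$, which gives the first condition. For
this $k$ both conditions are open, and we shrink $\U_\sigma$ and $\U_\tau$
accordingly.
\end{proof}

From now on $\sigma\in\{0,1\}^\N$ is an infinite word and $\sigma|g$ is its prefix of
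length $g$. By (T1) and completeness, $\bigcap_g\U_{\sigma|g}$ is a single state
$(\ell_\sigma,c_\sigma,K_\sigma)$. It is the limit of the states of
$\Conf_{\sigma|g}$, it depends continuously on $\sigma$, and it lies in every
$\mathcal O_g$. Define
$$\Lam=\{(t,\ell_\sigma(t))\mid t\in I,\ \sigma\in\{0,1\}^\N\},$$
and, for $f=F_{t,\ell_\sigma(t)}$,
$$A(f)=K_\sigma(t),\qquad c_f=c_\sigma(t).$$

\begin{prop}\label{prop:lam}
The map $(\sigma,t)\mapsto(t,\ell_\sigma(t))$ is a homeomorphism from
$\{0,1\}^\N\times I$ onto $\Lam$. In particular, $\Lam$ is a compact lamination, its
leaves are the smooth graphs $\ell_\sigma$, and its vertical sections are Cantor
sets.
\end{prop}

\begin{proof}
The map is continuous on a compact space, and it is injective by (T2).
\end{proof}

\subsection{Properties of the set $A$}

By (O2) for all $j$, the evaluation $z\mapsto z(t)$ is injective on the compact set
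$K_\sigma$. It is therefore a homeomorphism
\begin{equation}\label{eq:ev}
\pi_t:K_\sigma\to A(f),\qquad \pi_t\circ\Phi=f\circ\pi_t,\qquad
\pi_t(c_\sigma)=c_f .
\end{equation}

\begin{prop}\label{prop:A}
For $f\in\Lam$, the set $A(f)$ is an invariant non-hyperbolic Cantor set. It contains
$p$ and $q_2$, it equals $\omega(c_f)$, and its only invariant probability measure is
the Dirac mass at $p$.
\end{prop}

\begin{proof}
By the definition of a state, $A(f)$ is compact, invariant, and contains $p$ and
$q_2$. By \eqref{eq:ev}, property (O4) gives $\omega(c_f)=A(f)$, and (O1) shows that
$A(f)$ is totally disconnected. An isolated point would be visited twice by the orbit
of $c_f$. Then $A(f)$ would be a periodic orbit, which is impossible since it contains
$q_2$. So $A(f)$ is a Cantor set.

By (O3), the integral of $d(\cdot,p_{\ell_\sigma})$ with respect to any invariant
probability measure on $K_\sigma$ is at most $1/j$, for every $j$. So the measure is
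the Dirac mass at the saddle.

Finally, suppose that $A(f)$ is hyperbolic. Then it has a neighborhood in which every
compact invariant set of every map $C^1$-close to $f$ is hyperbolic, see
\cite[Section 6.4]{KH}. For large $g$ this applies to the set $K(t)$ of
$\Conf_{\sigma|g}$. But that set contains a homoclinic tangency, and hence a non-zero
vector which is contracted in both time directions. This is a contradiction.
\end{proof}

\section{Stability along the leaves}

\subsection{Topological equivalence}

\begin{theo}\label{theo:conj}
If $f$ and $\tilde f$ lie on the same leaf, there is a conjugacy
$A(f)\to A(\tilde f)$ which sends $c_f$ to $c_{\tilde f}$. If they lie on different
leaves, then $A(f)$ and $A(\tilde f)$ are not conjugate.
\end{theo}

\begin{proof}
On one leaf, take $\pi_{\tilde t}\circ\pi_t^{-1}$, see \eqref{eq:ev}.

Suppose that $H:K_\sigma\to K_\tau$ is a conjugacy and $\sigma\neq\tau$. By
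Proposition~\ref{prop:A} the saddle is the only fixed point in each set, so $H$ sends
saddle to saddle. By compactness, for large $g$, points at distance at least $\eta$
from the saddle are sent to points at distance at least $1/g$ from the saddle. Take
such a $g$ with $\sigma|g\ne\tau|g$, and let $k$ be given by (T4) for these two words.
Both $c_\sigma$ and $\Phi^kc_\sigma$ are at distance at least $\eta$ from the saddle.
Hence $z=H(c_\sigma)$ violates the second condition of (T4).
\end{proof}

\subsection{Continuations}

Let $\nu_s=(t_s,a_s)$, $s\in[0,1]$, be a path of parameters starting at $f\in\Lam$. A
\emph{continuation} of $A(f)$ along this path is a jointly continuous family of
injections $H_s:A(f)\to\M$ such that $H_0$ is the inclusion and
$H_s\circ f=F_{\nu_s}\circ H_s$.

\begin{theo}\label{theo:cont}
Let $f$ lie on the leaf $\ell=\ell_\sigma$. A continuation of $A(f)$ exists if and only
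if the path stays in $\ell$.
\end{theo}

\begin{proof}
Along $\ell$, the evaluations \eqref{eq:ev} give a continuation.

Conversely, suppose that $H_s$ is a continuation along a path which leaves $\ell$.
Stopping the path early, we may assume that it stays close to $\ell$ and that
$a_1\ne\ell(t_1)$. Since $p$ is the only fixed point in $Q$, we have
$H_s(p)=p(\nu_s)$ for all $s$. By uniform continuity, some neighborhood of $p$ in
$A(f)$ is sent into $Q$ by every $H_s$. Thus $H_s$ turns each homoclinic point in
$A(f)$ into a family of homoclinic points.

Let $b_g^+$ and $h_g^\pm$ be given by (T3) for the word $\sigma|g$. Then
$0<b_g^+-\ell<1/g$. The families $h_g^\pm$ belong to all later configurations, so the
points $z_g^\pm=h^\pm_g(\nu_0)$ lie in $A(f)$. By the uniqueness principle,
$H_s(z_g^\pm)=h_g^\pm(\nu_s)$ as long as the path stays below $b_g^+$. Then
\eqref{eq:sqrt} gives
$$
\mathrm{dist}\big(H_s(z_g^+),H_s(z_g^-)\big)\asymp\sqrt{b_g^+(t_s)-a_s},
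$$
uniformly in $g$ and $s$. Since every $H_s$ is injective, the path never reaches
$b_g^+$, and this estimate holds for all $s$. At $s=0$ the distance tends to zero as
$g\to\infty$. By uniform continuity of $H_1$, the same is true at $s=1$. Hence
$a_1=\lim_gb_g^+(t_1)=\ell(t_1)$, a contradiction.
\end{proof}

\section{Collet--Eckmann points and Newhouse points}\label{sec:last}

\begin{proof}[Proof of Theorem B]
All the configurations $\Conf_{\sigma|g}$ satisfy \eqref{eq:CE} with the same $C$ and
$\rho$. Letting $g\to\infty$ with $s$ fixed gives
$|Df^s(c_f)\partial_\zeta|\ge C\rho^s$, so $c_f$ is a Collet--Eckmann point. The map
$(\sigma,t)\mapsto c_\sigma(t)$ is continuous, so $c_f$ is continuous on $\Lam$ by
Proposition~\ref{prop:lam}. The other two claims are in Proposition~\ref{prop:A} and
Theorem~\ref{theo:conj}.
\end{proof}

The next theorem also gives the instability statement, and so completes the proof of
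Theorem~A.

\begin{theo}\label{theo:NH}
Every leaf has a residual subset of maps $f$ with sinks $p_g$, of period greater than
$g$, such that
$\bigcap_n\overline{\bigcup_{g\ge n}\mathrm{Orb}(p_g)}=A(f)$.
\end{theo}

\begin{proof}
For the state $(\ell_\sigma,c_\sigma,K_\sigma)$, the open sets $T_g\subset I$ are dense
by (O5). Let $t\in\bigcap_gT_g$, let $f=F_{t,\ell_\sigma(t)}$, and let $p_g$ be a sink
as in the definition of $T_g$. The orbit of $p_g$ lies within $1/g$ of $A(f)$, so the
limit set in the statement is contained in $A(f)$. This set is closed, invariant, and
contains $c_f=\lim p_g$. Hence it contains $\omega(c_f)=A(f)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $V_1,V_2,\dots$ be a basis of non-empty open subsets of $\Lam$. By
Proposition~\ref{prop:lam}, each $V_i$ meets infinitely many leaves. So we can choose
distinct leaves $\ell_i$ with $\ell_i\cap V_i\neq\emptyset$. Take
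$f_{\ell_i}\in\ell_i\cap V_i$ in the residual set of Theorem~\ref{theo:NH}. On every
other leaf take any map of the residual set.
\end{proof}

\section{Appendix}

We recall why the convergence in Lemma~\ref{lem:incl} is $C^\infty$. By the stable
manifold theorem there is a chart $(x,y)$ centered at $p$, smooth in the point and the
parameter, in which the local stable manifold is $y=0$. Write $F=(F_1,F_2)$ in this
chart. Over $|x|\le\delta$ the curves $W_k$ are graphs of smooth functions
$V_k(x,\nu)$, which tend to zero in $C^1$ and satisfy
$$
F_2(x,V_{k+1},\nu)=V_k\circ\psi_k,\qquad
\psi_k(x,\nu)=\big(F_1(x,V_{k+1},\nu),\,\nu\big).
$$
Let $r\ge2$ and assume that $V_k\to0$ in $C^{r-1}$. We have $F_1(0,0,\nu)=0$ and
$\partial_xF_1(0,0,\nu)=\lambda$. So for small $\delta$ and large $k$, the map $\psi_k$
sends $\{|x|\le\delta\}$ into itself, and
$\|D\psi_k\|^r\le\theta\min|\partial_yF_2|$ for some $\theta<1$.

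Differentiate the identity $r$ times. Each term without an $r$-th derivative of $V_k$
or $V_{k+1}$ tends to zero. Indeed, it contains either a lower derivative of one of
them, or a derivative of $F_2$ in $(x,\nu)$ alone, which vanishes on $y=0$. Thus
$$
\big(\partial_yF_2+o(1)\big)\,D^rV_{k+1}
=(D^rV_k\circ\psi_k)(D\psi_k,\dots,D\psi_k)+o(1).
$$
Hence $\|D^rV_{k+1}\|\le(\theta+o(1))\|D^rV_k\|+o(1)$, and $V_k\to0$ in $C^r$. For each
$r$, a fixed iterate of $F$ carries the arc $w$ into $\{|x|<\delta,\ y=0\}$, so
$w_n\to w$ in $C^r$.

\end{document}
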